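\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{A short proof of the global Calder\'on--Zygmund estimate for the parabolic $p$-Laplacian system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the implication $F\in L^q\Rightarrow\nabla u\in L^q$ for the system
$$
u_t-\dv(a(x,t)|\nabla u|^{p-2}\nabla u)=\dv(|F|^{p-2}F)
$$
with zero initial and boundary values, where $a$ has small mean oscillation in $x$. For $1<p\le\frac{2n}{n+2}$ and $q>\frac{n(2-p)}{2}$ this is a theorem of Chen, Nguyen and Zhao \cite{CNZ}. Our argument gives their estimate for all $p>1$ and all $q\ge p$, and it applies to $C^1$ and Reifenberg flat domains.
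\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $\Omega_T=\Omega\times(0,T)$, and let $1<p<\infty$. We study the Cauchy--Dirichlet problem
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
u_t-\dv\big(a(x,t)A(\nabla u)\big)=\dv A(F)&\text{in }\Omega_T,\\
u=0&\text{on }\partial_p\Omega_T,
\end{array}\right.
\qquad A(\xi):=|\xi|^{p-2}\xi .
\end{equation}
The unknown takes values in $\R^N$, the datum $F$ belongs to $L^p(\Omega_T,\R^{N\times n})$, and $a$ is measurable with $0<c_a\le a\le C_a$. A weak solution is a distributional solution
$$
u\in C([0,T];L^2(\Omega,\R^N))\cap L^p(0,T;W^{1,p}_0(\Omega,\R^N))\quad\text{with}\quad u(\cdot,0)=0 .
$$
The theory of monotone operators provides exactly one weak solution \cite[Chapter 2]{Lions}. The Calder\'on--Zygmund problem asks whether $F\in L^q$ forces $\nabla u\in L^q$ when $q>p$.

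In the elliptic case the answer is positive, by the work of Iwaniec \cite{Iw} and DiBenedetto and Manfredi \cite{DM}; see Kinnunen and Zhou \cite{KZ} for VMO coefficients. Acerbi and Mingione \cite{AM} solved the local parabolic problem for $p>\frac{2n}{n+2}$, using stopping times on intrinsic cylinders as in \cite{KL}. For global results in that range see \cite{Bo,BK,BOR}, and for data in non-divergence form see \cite{ABDM}.

These parabolic results rest on a gradient bound for the homogeneous problem. Such a bound holds for all $p>1$ if the solution is bounded \cite{Choe,DiB,DF}. For $p<\frac{2n}{n+2}$, however, local weak solutions can be unbounded, so control of $\nabla u$ in $L^p$ on a cylinder is not enough. Chen, Nguyen and Zhao \cite{CNZ} overcame this obstacle for $q>\frac{n(2-p)}2$ in $C^2$ domains. They prove comparison estimates above the energy exponent, together with interior and boundary gradient bounds in terms of mixed norms of the comparison map. They conclude by a good-$\lambda$ inequality for intrinsic maximal functions and a regularization of the problem. More recently, B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} obtained local higher integrability in the subcritical range for measurable coefficients, assuming extra integrability of $u$. Following an idea of Saari and Schwarzacher \cite{SS}, they use supremum bounds for $u$ to estimate $\nabla u$. Our purpose is to give a short proof of the global estimate of \cite{CNZ}, in which supremum bounds also play a central part.

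We fix some conventions. The \emph{data} are $n,N,p,c_a,C_a$. Constants $C$, and those hidden in $\lesssim$, depend only on the data unless we say otherwise. We put $F=0$ outside $\Omega_T$ and $a=c_a$ for $t\notin(0,T)$. We continue $u$ as a solution for $t>T$, and by zero for $t<0$ and for $x\notin\Omega$. Thus $u$ solves the system in $\Omega\times\R$. Integrals without a specified domain are over $\R^{n+1}$. Testing with $u$ gives
\begin{equation}\label{energy}
\int|\nabla u|^p\lesssim\int|F|^p .
\end{equation}
For $z=(x,t)$ we write $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$, and we omit the center when it is the origin. The essential supremum of $|u(z)-u(z')|$ over $z,z'\in Q$ is denoted by $\osc_Qu$.

Writing $(a(t))_E$ for the mean of $a(\cdot,t)$ over $E$, we set
$$
[a]_{R_0}=\sup_t\sup_{x\in\Omega,\ 0<r\le R_0}\frac1{|B_r|}\int_{B_r(x)\cap\Omega}\big|a(y,t)-(a(t))_{B_r(x)\cap\Omega}\big|\,dy .
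$$
We call $\Omega$ \emph{$(\delta,R_0)$-flat} if for every $x_0\in\Omega$ and $0<r\le R_0$ there are a unit vector $e$ and a number $h$ such that
\begin{equation}\label{flat}
B_1\cap\{x\cdot e<h-\delta\}\ \subset\ B_1\cap r^{-1}(\Omega-x_0)\ \subset\ \{x\cdot e<h+\delta\}.
\end{equation}
Reifenberg flatness in the sense of \cite{BW} implies this condition, up to a factor $2$ in the parameters. A bounded $C^1$ domain satisfies it for any given $\delta>0$ once $R_0$ is small.

Our first result concerns small bounded $F$.

\begin{theorem}\label{thmA}
There are $\sigma\in(0,\frac12)$ and $K\ge1$, depending only on the data, with the following property. For every $\varepsilon>0$ there is $\delta=\delta(\mathrm{data},\varepsilon)>0$ such that, if $\Omega$ is $(\delta,R_0)$-flat and
$$
[a]_{R_0}\le\delta,\qquad |F|\le\delta,\qquad\int|F|^p\le\theta ,
$$
then the weak solution of \eqref{eq} satisfies
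$$
\int_{\{|\nabla u|>K\}}|\nabla u|^p\le\varepsilon\int_{\{|\nabla u|>\sigma\}}|\nabla u|^p .
$$
Here $\theta>0$ depends only on the data, $R_0$ and $\diam\Omega$.
\end{theorem}

From it we deduce the main theorem.

\begin{theorem}\label{thmB}
Let $1<p\le q<\infty$. There is $\delta_0=\delta_0(\mathrm{data},q)>0$ such that the following holds. If $\Omega$ is $(\delta_0,R_0)$-flat and $[a]_{R_0}\le\delta_0$ for some $R_0>0$, then for every $F\in L^q(\Omega_T)$ the weak solution of \eqref{eq} satisfies
\begin{equation}\label{CZ}
\int_{\Omega_T}|\nabla u|^q\le C\int_{\Omega_T}|F|^q+C\left(\int_{\Omega_T}|F|^p\right)^{\frac{2-p+q}{2}},
\end{equation}
where $C=C(\mathrm{data},q,R_0,\diam\Omega)$.
\end{theorem}

\begin{remark}
Theorem \ref{thmB} contains the global estimate \cite[Theorem 1.4]{CNZ}. Indeed, $\frac{n(2-p)}2\ge p$ when $p\le\frac{2n}{n+2}$, and our $[a]_{R_0}$ is at most twice the quantity used there. A $C^2$ domain becomes $(\delta_0,R_0)$-flat after decreasing $R_0$, which does not increase $[a]_{R_0}$. (The dependence of the constants on $N,c_a,C_a$ and $R_0$ is not displayed in that statement.) To our knowledge the range $p<q\le\frac{n(2-p)}2$ is new. The local approximation result \cite[Theorem 1.1]{CNZ}, through which \eqref{CZ} is reached there, is neither used nor reproved here.
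\end{remark}

The proof has three steps. First, if $F$ is bounded then so is $u$, and the inequality $\osc_{Q_r}u\le r$ passes from $r$ to $r/4$ as long as $F$ and the mean of $|\nabla u|^p$ over $Q_r$ are small. A stopping cylinder has small means at \emph{all} larger scales, so it inherits this inequality. This removes the subcritical obstacle.

Second, on such a cylinder $u$ is close to a bounded solution of a homogeneous system. One compactness argument, of the kind used by Byun and Wang \cite{BW} in the approximation method of Caffarelli and Peral \cite{CP}, handles the coefficient, the interior and the boundary together. A covering argument as in \cite{AM} then gives Theorem \ref{thmA}.

Third, a general $F$ is truncated at a height proportional to the level under consideration. This is the splitting used in the Marcinkiewicz theorem and in nonlinear interpolation \cite{Ta}.

The only regularity theorem we quote is the classical interior gradient bound for \emph{bounded} solutions of the homogeneous system (Lemma \ref{lip}). Section 2 contains the first two steps, and Section 3 the third.

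\section{Proof of Theorem \ref{thmA}}

For $\xi,\xi'\in\R^{N\times n}$ the Cauchy--Schwarz inequality gives
$$
\D(\xi,\xi'):=(A(\xi)-A(\xi')):(\xi-\xi')\ge(|\xi|^{p-1}-|\xi'|^{p-1})(|\xi|-|\xi'|)\ge0 .
$$
In particular $|\xi|^p\lesssim\D(\xi,\xi')$ if $|\xi|\ge2|\xi'|$. Hence, for all $\xi,\xi'$ and all $s\ge0$,
\begin{equation}\label{mono}
|\xi|^p\mathbf 1_{\{|\xi|>2s\}}\lesssim\D(\xi,\xi')+|\xi'|^p\mathbf 1_{\{|\xi'|>s\}} .
\end{equation}

We use the following standard consequences of mollification in time. Let $v\in L^2\cap L^p_tW^{1,p}_x$ solve $v_t=\dv G$ in a cylinder, with $G\in L^{p'}$. Then $v$ is continuous in time with values in $L^2_{\rm loc}$. If $\zeta$ is a $C^1$ cutoff, $\Phi:\R^N\to\R$ has a Lipschitz gradient $\Phi'$, and $\zeta\Phi'(v)$ vanishes on the lateral boundary, then $\zeta\Phi'(v)$ may be used as a test function. The time derivative contributes $\zeta\,\partial_t\Phi(v)$.

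Finally, the system is invariant under rotations in $x$ and under the scaling
\begin{equation}\label{scale}
u\mapsto r^{-1}u(x_0+rx,\,t_0+r^2t),
\end{equation}
which does not change the size of $\nabla u$, $F$ or $a$.

\subsection{Oscillation estimates}

The first lemma is proved by Moser's iteration. It requires no regularity of $a$ or $\Omega$.

\begin{lemma}\label{moser}
Let $|F|\le1$.
\begin{itemize}
\item[(1)] We have $\|u\|_{L^\infty(\R^{n+1})}^{n+2+p}\lesssim\int|u|^p$.
\item[(2)] Let $c\in\R^N$ and $|u-c|\le1$ in $Q_{1/2}$. If $c=0$ or $B_{1/2}\subset\Omega$, then
$$\|u-c\|_{L^\infty(Q_{1/4})}^{n+2+p}\lesssim\int_{Q_{1/2}}|u-c|^p .$$
\end{itemize}
\end{lemma}

\begin{proof}
We treat both parts together. In case (1) let $c=0$, $P_j=\R^{n+1}$ and $\eta_j\equiv1$, and let $\ell>0$ be arbitrary. In case (2) let $\ell=1$ and $P_j=Q_{(1+2^{-j})/4}$, and choose $\eta_j\in C_c^\infty(P_j,[0,1])$ with $\eta_j=1$ on $P_{j+1}$ and $|\nabla\eta_j|+|\partial_t\eta_j|\lesssim2^j$. For $j\ge0$ put
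$$
v=u-c,\quad U=\min\{|v|,\ell\},\quad\kappa=1+\tfrac1n,\quad m_j=\kappa^j(n+2+p)-(n+2),
$$
and $Y_j=\int_{P_j}U^{m_j}$. Then $m_0=p$, $m_j\lesssim2^j$ and $m_{j+1}=m_j+1+\frac{m_j+2}n$.

Fix $j$ and write $m=m_j$, $\eta=\eta_j$. We have $U^mv=\Phi'(v)$ for $\Phi(y)=\int_0^{|y|}\min\{s,\ell\}^ms\,ds$, and
$$
\Phi(v)\ge\frac{U^{m+2}}{m+2},\qquad\nabla u:\nabla(U^mv)\ge U^m|\nabla u|^2,\qquad|\nabla(U^mv)|\le(m+1)U^m|\nabla u| .
$$
Derivatives of $\eta$ occur only in case (2), where $|v|\le1$ and $\Phi(v)\le U^m$ on $P_j$. Testing with $\eta^pU^mv$ up to a time $\tau$ therefore gives
\begin{multline*}
\frac1{m+2}\int_{\R^n}(\eta^pU^{m+2})(x,\tau)\,dx+c_a\int_{\{t<\tau\}}\eta^pU^m|\nabla u|^p\\
\lesssim2^j\int_{P_j\cap\{t<\tau\}}U^m\big(1+\eta^{p-1}|\nabla u|^{p-1}+\eta^p|\nabla u|\big).
\end{multline*}
By Young's inequality,
$$
\sup_t\int_{\R^n}\eta^pU^{m+2}\,dx+\int\eta^pU^m|\nabla u|^p\le C^{j+1}Y_j .
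$$
Since $|\nabla U|\le1+|\nabla u|^p$, it follows that $\int|\nabla(\eta^pU^{m+1})|\le C^{j+1}Y_j$ as well. On each time slice we now use H\"older's inequality and the Sobolev inequality $\|f\|_{L^{n/(n-1)}}\lesssim\|\nabla f\|_{L^1}$:
\begin{align*}
Y_{j+1}&\le\int(\eta^pU^{m+2})^{\frac1n}\,\eta^pU^{m+1}\\
&\lesssim\Big(\sup_t\int_{\R^n}\eta^pU^{m+2}\,dx\Big)^{\frac1n}\int|\nabla(\eta^pU^{m+1})|\le(C^{j+1}Y_j)^\kappa .
\end{align*}
As $\sum_j(j+1)\kappa^{-j}<\infty$, this yields $Y_j^{\kappa^{-j}}\lesssim Y_0$ uniformly in $j$. Since $m_j\kappa^{-j}\to n+2+p$, we get $U^{n+2+p}\lesssim Y_0$ a.e.\ in $\bigcap_jP_j$. This proves (2), and (1) follows on letting $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{osc}
There is $\sigma\in(0,\frac12)$, depending only on the data, with the following property. Let $\Omega$ be $(\frac18,R_0)$-flat and $|F|\le\sigma$. If $z_0\in\Omega\times\R$ and $0<r\le R_0$ satisfy
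\begin{equation}\label{good}
\osc_{Q_r(z_0)}u\le r\qquad\text{and}\qquad\fint_{Q_r(z_0)}|\nabla u|^p\le2\sigma^p,
\end{equation}
then $\osc_{Q_{r/4}(z_0)}u\le r/4$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $z_0=0$ and $r=1$. It suffices to find $c$ satisfying the hypotheses of Lemma \ref{moser}(2) and
\begin{equation}\label{poinc}
\int_{Q_{1/2}}|u-c|^p\lesssim\sigma^p+\sigma^{p(p-1)},
\end{equation}
for then $|u-c|\le\frac18$ in $Q_{1/4}$ if $\sigma$ is small.

Suppose $B_{1/2}\subset\Omega$. Fix $0\le\varphi\in C_c^\infty(B_{1/2})$ with integral $1$, and let $g(t)=\int_{\R^n}u(x,t)\varphi(x)\,dx$ and $c=g(0)$. The oscillation bound gives $|u-c|\le1$ in $Q_1$. By the system,
$$
|g(t)-c|\lesssim\int_{Q_1}\big(|\nabla u|^{p-1}+|F|^{p-1}\big)\lesssim\sigma^{p-1}\qquad\text{for }|t|<1 .
$$
Poincar\'e's inequality for $u(\cdot,t)-g(t)$ now gives \eqref{poinc}.

Suppose instead that $B_{1/2}\not\subset\Omega$. Then $h-\frac18<\frac12$ in \eqref{flat}, so $u(\cdot,t)$ vanishes on $B_1\cap\{x\cdot e>\frac34\}$. Hence $|u|\le1$ in $Q_1$, and Poincar\'e's inequality in $B_1$ gives \eqref{poinc} with $c=0$.
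\end{proof}

From now on $\sigma$ is the constant of Lemma \ref{osc}.

\subsection{Interior and boundary gradient estimates}

The following interior estimate goes back to DiBenedetto and Friedman \cite{DF} and Choe \cite{Choe}; see \cite[Chapter VIII]{DiB}. The factor $b(t)$ can be removed by a change of the time variable. In the form below, for systems and all $p>1$, the estimate is also the case $\mu=0$, $a=b(t)$ of \cite[Theorem 1.1]{BDGLS}.

\begin{lemma}\label{lip}
Let $b:(-1,1)\to[c_a,C_a]$ be measurable. Let $w\in L^p(-1,1;W^{1,p}(B_1,\R^N))$ be a weak solution of $w_t=\dv(b(t)A(\nabla w))$ in $Q_1$ with $|w|\le1$. Then $|\nabla w|\le L$ in $Q_{1/2}$, where $L\ge1$ depends only on the data.
\end{lemma}

We set $K=2L$.

\begin{lemma}\label{comp}
For every $\varepsilon>0$ there is $\delta=\delta(\mathrm{data},\varepsilon)>0$ with the following property. Let $\Omega$ be $(\delta,R_0)$-flat, $[a]_{R_0}\le\delta$ and $|F|\le\delta$. If $z_0\in\Omega\times\R$ and $0<r\le R_0$ satisfy \eqref{good}, then
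$$
\int_{Q_{r/2}(z_0)\cap\{|\nabla u|>K\}}|\nabla u|^p\le\varepsilon|Q_r| .
$$
\end{lemma}

\begin{proof}
Suppose that for some $\varepsilon>0$ there are counterexamples $u_j,a_j,F_j,\Omega_j$ with $\delta=1/j$. After scaling and rotating, we may assume that $z_0=0$, $r=1$, and that \eqref{flat} holds with $e=e_n$ and $h=h_j$. We pass to subsequences without relabeling.

\emph{Step 1: the limit.} Since $0\in\Omega_j$, we have $h_j>-1/j$, so we may assume $h_j\to h\in[0,\infty]$. Let $H=B_1\cap\{x_n<h\}$ and $I=(-1,1)$. Each compact subset of $H$ lies in $\Omega_j$ for large $j$, and each compact subset of $B_1\cap\{x_n>h\}$ is disjoint from $\Omega_j$ for large $j$.

If $h<1$, then for large $j$ the function $u_j$ vanishes on an open subset of $Q_1$, so $|u_j|\le1$ in $Q_1$ by \eqref{good}. If $h\ge1$, then $H=B_1$, and we obtain $|u_j|\le1$ by subtracting from $u_j$ its mean over $Q_1$. In both cases, for any $\zeta\in C_c^\infty(Q_1)$, the function $\zeta u_j$ is an admissible test function for large $j$.

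The sequence $u_j$ is bounded in $L^p(I;W^{1,p}(B_1))$. For each ball $B\Subset H$, the derivatives $\partial_tu_j$ are eventually bounded in $L^{p'}(I;W^{-1,p'}(B))$. By the Aubin--Lions lemma \cite[Corollary 4]{Si} and weak compactness, we may assume that in $Q_1$
$$
u_j\to w\ \text{ a.e.},\qquad\nabla u_j\rightharpoonup\nabla w\ \text{ in }L^p,\qquad a_jA(\nabla u_j)\rightharpoonup\chi\ \text{ in }L^{p'} .
$$
Here $|w|\le1$, and $w_t=\dv\chi$ in $H\times I$. Moreover $w\in L^p(I;W^{1,p}(B_1))$ vanishes for $x_n>h$, so it has zero trace on $B_1\cap\{x_n=h\}$.

Let $b_j(t)=(a_j(t))_{B_1\cap\Omega_j}$, and set $a_j=b_j$ outside $\Omega_j$, where $\nabla u_j=0$. We may assume that $b_j\to b$ weakly-$*$ in $L^\infty(I)$, with $c_a\le b\le C_a$. The bounded sequence $a_j-b_j$ tends to $0$ in $L^1(Q_1)$, hence in $L^{p'}(Q_1)$. Thus $a_j\to b$ weakly-$*$, and
$$
a_j\nabla u_j=(a_j-b_j)\nabla u_j+\nabla(b_ju_j)\to\nabla(bw)=b\nabla w
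$$
in distributions, and therefore weakly in $L^p(Q_1)$.

\emph{Step 2: Minty's argument.} Let $0\le\zeta\in C_c^\infty(Q_1)$. Testing the system for $u_j$ with $\zeta u_j$, and the system $w_t=\dv\chi$ with $\zeta w$, we find
\begin{align*}
\int\zeta a_j|\nabla u_j|^p&=\int\Big(\tfrac12|u_j|^2\zeta_t-a_jA(\nabla u_j):(u_j\otimes\nabla\zeta)-A(F_j):\nabla(\zeta u_j)\Big)\\
&\to\int\Big(\tfrac12|w|^2\zeta_t-\chi:(w\otimes\nabla\zeta)\Big)=\int\zeta\,\chi:\nabla w .
\end{align*}
Expanding $\D$ and using the weak limits of Step 1, we obtain for every $G\in L^p(Q_1,\R^{N\times n})$
\begin{equation}\label{minty}
0\le\lim_{j\to\infty}\int\zeta a_j\D(\nabla u_j,G)=\int\zeta\,(\chi-bA(G)):(\nabla w-G).
\end{equation}
Take $G=\nabla w-s\Psi$ with arbitrary $\Psi\in L^p$, divide by $s$ and let $s\downarrow0$. This shows that $\chi=bA(\nabla w)$. So $w_t=\dv(bA(\nabla w))$ in $H\times I$.

\emph{Step 3: conclusion.} We claim that $|\nabla w|\le L$ in $Q_{1/2}$. If $h\ge1$, this is Lemma \ref{lip}. If $h<1$, let $x^*=(x_1,\dots,x_{n-1},2h-x_n)$. Since $h\ge0$, this reflection maps $B_1\cap\{x_n>h\}$ into $H$. Define $\bar w$ in $Q_1$ by $\bar w=w$ for $x_n<h$ and $\bar w(x,t)=-w(x^*,t)$ for $x_n>h$. Then $\bar w\in L^p(I;W^{1,p}(B_1))$ and $|\bar w|\le1$. The weak formulation for $\bar w$ with a test function $\phi\in C_c^\infty(Q_1)$ is that for $w$ in $H\times I$ with the test function $\phi(x,t)-\phi(x^*,t)$, which vanishes on $\partial H$. Hence $\bar w$ is a solution in $Q_1$, and Lemma \ref{lip} applies to it. As $\nabla w=0$ for $x_n>h$, the claim follows.

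Now use \eqref{mono} with $s=L$, and \eqref{minty} with $G=\nabla w$ and $\zeta=1$ on $Q_{1/2}$:
$$
\int_{Q_{1/2}\cap\{|\nabla u_j|>K\}}|\nabla u_j|^p\lesssim\int_{Q_{1/2}}\D(\nabla u_j,\nabla w)\to0 .
$$
This contradicts the choice of $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\delta\le\min\{\sigma,\frac18\}$ so that Lemma \ref{comp} holds with $16^{-n-2}\sigma^p\varepsilon$ in place of $\varepsilon$. Put $r_k=4^{-k}R_0$. By Lemma \ref{moser}(1), Poincar\'e's inequality and \eqref{energy},
$$
\|u\|_{L^\infty(\R^{n+1})}^{n+2+p}\lesssim(\diam\Omega)^p\,\theta\qquad\text{and}\qquad\int|\nabla u|^p\lesssim\theta .
$$
We can therefore fix $\theta=\theta(\mathrm{data},R_0,\diam\Omega)$ so that
\begin{equation}\label{start}
\osc_{\R^{n+1}}u\le r_0\qquad\text{and}\qquad\int|\nabla u|^p\le2\sigma^p|Q_{r_1}| .
\end{equation}

Note that $K^p>2\sigma^p$. By Lebesgue's differentiation theorem, for almost every $z\in\Omega\times\R$ with $|\nabla u(z)|>K$ there is a smallest $k\ge0$ such that
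$$
\fint_{Q_{r_k}(z)}|\nabla u|^p>2\sigma^p .
$$
Write $\rho=\rho(z)=r_k$. Discarding the set where $|\nabla u|\le\sigma$, we get
$$
\sigma^p|Q_\rho|\le\int_{Q_\rho(z)\cap\{|\nabla u|>\sigma\}}|\nabla u|^p .
$$
By \eqref{start} we have $k\ge2$, and $Q_{r_0}(z)$ satisfies \eqref{good}. The minimality of $k$ and Lemma \ref{osc} show by induction that $Q_{r_i}(z)$ satisfies \eqref{good} for all $i<k$. In particular Lemma \ref{comp} applies with $r=r_{k-2}=16\rho$, and gives
$$
\int_{Q_{8\rho}(z)\cap\{|\nabla u|>K\}}|\nabla u|^p\le\varepsilon\sigma^p|Q_\rho|\le\varepsilon\int_{Q_\rho(z)\cap\{|\nabla u|>\sigma\}}|\nabla u|^p .
$$
The cylinders $Q_{\rho(z)}(z)$ are balls of bounded radii for the metric $\max\{|x-y|,|t-s|^{1/2}\}$. By Vitali's lemma there is a countable disjoint subfamily $Q_{\rho_i}(z_i)$ such that the cylinders $Q_{5\rho_i}(z_i)$ cover almost all of $\{|\nabla u|>K\}$. Summing the last inequality over this subfamily proves the theorem.
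\end{proof}

\section{Proof of Theorem \ref{thmB}}

For $G\in L^p(\R^{n+1})$ and $\lambda>0$ let $E_G(\lambda)=\int_{\{|G|>\lambda\}}|G|^p$. If $q>p$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_0^\infty\lambda^{q-p-1}E_G(\lambda)\,d\lambda=\frac1{q-p}\int|G|^q .
\end{equation}

\begin{lemma}\label{level}
Let $0<\varepsilon<1$, and let $\delta,\theta$ be as in Theorem \ref{thmA}. Suppose that $\Omega$ is $(\delta,R_0)$-flat and $[a]_{R_0}\le\delta$. Then for every $F\in L^p(\Omega_T)$ and every $\lambda>\lambda_0:=\big(\theta^{-1}\int|F|^p\big)^{1/2}$,
\begin{equation}\label{lev}
E_{\nabla u}(2K\lambda)\le C_1\varepsilon\,E_{\nabla u}(\sigma\lambda/2)+C_\varepsilon E_F(\delta\lambda).
\end{equation}
Here $C_1$ depends only on the data, and $C_\varepsilon$ only on the data and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $S=\{|F|>\delta\lambda\}$, and let $v$ be the weak solution of \eqref{eq} with datum $F\mathbf 1_{S^c}$. The function $\lambda^{-1}v(x,\lambda^{2-p}t)$ solves a problem of the form \eqref{eq} in the same domain $\Omega$, with
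$$
\tilde a(x,t)=a(x,\lambda^{2-p}t),\qquad\tilde F(x,t)=\lambda^{-1}(F\mathbf 1_{S^c})(x,\lambda^{2-p}t).
$$
We have $[\tilde a]_{R_0}\le\delta$, $|\tilde F|\le\delta$ and $\int|\tilde F|^p\le\lambda^{-2}\int|F|^p\le\theta$. The constants in Theorem \ref{thmA} do not depend on $T$. Applying that theorem and scaling back, we get
\begin{equation}\label{v}
E_{\nabla v}(K\lambda)\le\varepsilon E_{\nabla v}(\sigma\lambda).
\end{equation}

Write $\D=\D(\nabla u,\nabla v)$. By \eqref{mono} with $s=0$ we have $|\nabla v|\lesssim\D^{1/p}+|\nabla u|$. Testing the difference of the two systems with $u-v$ therefore gives
$$
c_a\int\D\le\int_S|F|^{p-1}|\nabla u-\nabla v|\lesssim\int_S|F|^{p-1}\big(\D^{1/p}+|\nabla u|\big).
$$
On $S\cap\{|\nabla u|\le\lambda\}$ we have $|\nabla u|\le|F|/\delta$. Applying Young's inequality to the remaining terms, we obtain
\begin{equation}\label{diff}
\int\D\le\varepsilon E_{\nabla u}(\lambda)+C_\varepsilon E_F(\delta\lambda).
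\end{equation}
Finally we use \eqref{mono}, then \eqref{v}, and then \eqref{mono} with the roles of $u$ and $v$ exchanged:
$$
E_{\nabla u}(2K\lambda)\lesssim\int\D+E_{\nabla v}(K\lambda)\le\int\D+\varepsilon E_{\nabla v}(\sigma\lambda)\lesssim\int\D+\varepsilon E_{\nabla u}(\sigma\lambda/2).
$$
Since $E_{\nabla u}(\lambda)\le E_{\nabla u}(\sigma\lambda/2)$, this and \eqref{diff} give \eqref{lev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The case $q=p$ is \eqref{energy}, so let $q>p$. Fix $\varepsilon\in(0,1)$ with $C_1\varepsilon(4K/\sigma)^{q-p}\le\frac12$, and let $\delta_0$ be the corresponding $\delta$. For $M>0$ put
$$
J(M)=\int_0^M\lambda^{q-p-1}E_{\nabla u}(\lambda)\,d\lambda ,
$$
which is finite by \eqref{energy}. We integrate $\lambda^{q-p-1}E_{\nabla u}(2K\lambda)$ over $(0,M)$, using \eqref{energy} for $\lambda\le\lambda_0$ and \eqref{lev} for $\lambda>\lambda_0$. In view of \eqref{fub}, this gives
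$$
(2K)^{p-q}J(2KM)\le C_1\varepsilon\Big(\frac2\sigma\Big)^{q-p}J\Big(\frac{\sigma M}2\Big)+C\int|F|^q+C\lambda_0^{q-p}\int|F|^p ,
$$
with $C=C(\mathrm{data},q)$. Since $J$ is nondecreasing, the first term on the right is at most half of the left-hand side, and can be absorbed. Letting $M\to\infty$, and using \eqref{fub} and the definition of $\lambda_0$, we arrive at
$$
\int|\nabla u|^q\le C\int|F|^q+C\theta^{-\frac{q-p}2}\left(\int|F|^p\right)^{\frac{2-p+q}2}.
$$
As $F$ vanishes outside $\Omega_T$, this proves \eqref{CZ}.
\end{proof}

\end{document}
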